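\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hrel}{H_{\mathrm{rel}}}
\newcommand{\CTF}{C_{\mathrm{TF}}}
\newcommand{\ETF}{\mathcal E_{\mathrm{TF}}}

\begin{document}

\title[The Thomas-Fermi limit of pseudo-relativistic atoms]
{A short proof of the Thomas-Fermi limit for pseudo-relativistic atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of S\o rensen's theorem that the ground state
energy of a large pseudo-relativistic atom is asymptotic to the
non-relativistic Thomas-Fermi energy. The proof covers every ratio $N/Z$ and
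every coupling $Z\alpha\leq 2/\pi$, the critical one included. It uses no
localisation in space and no inequality of Lieb-Thirring type. These are
replaced by an explicit splitting of the Yukawa kernel in momentum space.
\end{abstract}

\maketitle

\section{Introduction and results}
\label{sec:intro}

In atomic units, $N$ pseudo-relativistic electrons in the field of a nucleus
of charge $Z$ are described by
\begin{equation*}
  \Hrel=\sum_{i=1}^{N}\Big\{T(p_i)-\frac{Z}{|x_i|}\Big\}
  +\sum_{i<j}\frac{1}{|x_i-x_j|},\qquad
  T(p)=\sqrt{\alpha^{-2}p^2+\alpha^{-4}}-\alpha^{-2},
\end{equation*}
where $p=-i\nabla$ and $\alpha$ is the fine structure constant. The Hilbert
space is $\mathcal H_F=\bigwedge^N L^2(\R^3,\C^2)$. The energy is bounded
below precisely when $\delta=Z\alpha\leq2/\pi$; see Herbst~\cite{He} and
Weder~\cite{We}. For such $\delta$ we let $E_N(Z,\delta)$ be the bottom of
the spectrum of the Friedrichs extension, that is,
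\begin{equation*}
  E_N(Z,\delta)=\inf\big\{\langle\psi,\Hrel\psi\rangle\ \big|\
  \psi\in\mathcal H_F\cap C_0^\infty,\ \|\psi\|=1\big\}.
\end{equation*}

We compare this number with the minimum of the Thomas-Fermi functional for
the kinetic energy $p^2/2$,
\begin{equation*}
  \ETF(\rho)=\frac{3}{10}(3\pi^2)^{2/3}\int\rho(x)^{5/3}\,dx
  -Z\int\frac{\rho(x)}{|x|}\,dx+D(\rho),
\end{equation*}
where $D(\rho)=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}\,dx\,dy$. By scaling,
there is a finite constant $\CTF(\lambda)$ such that
\begin{equation}
\label{eq:TF}
  \inf\Big\{\ETF(\rho)\ \Big|\ 0\leq\rho\in L^1\cap L^{5/3},\
  \int\rho\leq\lambda Z\Big\}=-\CTF(\lambda)Z^{7/3}.
\end{equation}
Our purpose is to give a new proof of the following result.

\begin{thm}[S\o rensen~\cite{So}]
\label{thm:main}
For every $\lambda>0$ and every $\delta\in(0,2/\pi]$,
\begin{equation*}
  E_{\lambda Z}(Z,\delta)=-\CTF(\lambda)Z^{7/3}+o(Z^{7/3})
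\end{equation*}
as $Z\to\infty$ with $N=\lambda Z\in\N$.
\end{thm}

The main difficulty is the singularity of the attraction. At $\delta=2/\pi$
no fixed fraction of $T$ can be set aside to control error terms, since the
remaining operator would be unbounded below. In~\cite{So}, space is therefore
cut into three zones with the non-local localisation formula of Lieb and
Yau~\cite[Theorem~9]{LY88}, and the localisation error is estimated by means
of Bessel functions. The two zones closest to the nucleus are then treated
with an eigenvalue bound from~\cite[Theorem~11]{LY88} and with Daubechies'
version~\cite{Da} of the Lieb-Thirring inequality. For neutral systems, the
next term of the expansion was later found by Solovej, S\o rensen and
Spitzer~\cite{SSS} and by Frank, Siedentop and Warzel~\cite{FSW}; both proofs
use the same three tools. The critical singularity can also be controlled by
the Hardy-Lieb-Thirring inequality of Frank, Lieb and Seiringer~\cite{FLS}.
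Frank's short proof~\cite{Fr} of that inequality combines an operator
inequality from~\cite{SSS} with a Cwikel-Lieb-Rozenblum bound. We refer
to~\cite{FMS} for a review of the subject.

The proof below needs none of these results, nor does it need the
Thomas-Fermi minimiser or its equation. We first note that
$T(p)=p^2/(1+\sqrt{1+\alpha^2p^2})$ and $\alpha\leq2/(\pi Z)$, so that
\begin{equation}
\label{eq:T}
  \frac{p^2}{2}\cdot\frac{1}{1+|p|/(\pi Z)}\leq T(p)\leq\frac{p^2}{2}.
\end{equation}
Nothing else about $T$ will be used. Lieb and Simon~\cite{LS} (see
also~\cite[Section~V]{Li}) proved that if $T(p)$ is replaced by $p^2/2$, then
the ground state energy for $N=\lambda Z$ is
$-\CTF(\lambda)Z^{7/3}+o(Z^{7/3})$. As in~\cite{So}, this and \eqref{eq:T}
give the upper bound in Theorem~\ref{thm:main}. It remains to prove the lower
bound. We shall show that, for large $Z$,
\begin{equation}
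\label{eq:lower}
  E_{\lambda Z}(Z,\delta)\geq-\CTF(\lambda)Z^{7/3}-CZ^{7/3-1/30}
  \qquad\text{for all }\delta\in(0,2/\pi].
\end{equation}
Here and below, $C$ denotes constants depending at most on $\lambda$. The
proof of \eqref{eq:lower} relies only on the Pauli principle and on textbook
facts~\cite{LL}: elementary Fourier analysis, Newton's theorem, the
positivity of $D$, and the bathtub principle. A different number of spin
states would only change the constants.

\section{Organisation of the paper}
\label{sec:org}

In Section~\ref{sec:red} we smear out the electrons and the nucleus over a
length $R$. For the repulsion this is Onsager's argument~\cite{On}, also used
in~\cite{So}. The attraction is then estimated by the sum of a bounded
potential and a Yukawa potential of range $2R$.

Section~\ref{sec:nuc} contains the new step. We subtract an explicit positive
operator of finite trace from the Yukawa potential, and apply a weighted Schur
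test in momentum space to what is left. Such Schur tests are a known way to
prove Kato's inequality $|x|^{-1}\leq\frac\pi2|p|$ and its refinements; see
Kovalenko, Perelmuter and Semenov~\cite{KPS}, and~\cite{LY88,SSS,Fr}. In the
last three papers, which are the closest to our argument, one gains over
Kato's inequality by modifying the weight. We keep the weight $|p|^{-2}$ and
modify the kernel. As a result the singularity is removed, and we retain
almost all of the \emph{non-relativistic} kinetic energy, truncated at a large
height.

That height exceeds the maximum of the bounded potential, so large momenta can
simply be discarded. This is done in Section~\ref{sec:TF} with coherent
states, following Lieb~\cite{Li} and Thirring~\cite{Th}. As
in~\cite{LY87,FoLeSo}, we pass directly from the phase space density to the
Thomas-Fermi functional. Two short computations are given in
Appendices~\ref{app:int} and~\ref{app:coh}.

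\section{Reduction to the one-particle density matrix}
\label{sec:red}

Fix a normalised $\psi\in\mathcal H_F\cap C_0^\infty$. Let $\gamma$ be its
spin-summed one-particle density matrix, so that
$\langle\psi,\sum_ih_i\psi\rangle=\Tr(h\gamma)$ for operators $h$ on
$L^2(\R^3)$, and let $\rho_\gamma$ be its density. Then $\Tr\gamma=N$, and the
Pauli principle states that
\begin{equation}
\label{eq:pauli}
  0\leq\gamma\leq2.
\end{equation}
Fix a real, radial $g_1\in C_0^\infty(\R^3)$ with support in the unit ball and
$\|g_1\|_2=1$. For $R>0$ put
\begin{equation*}
  g(x)=R^{-3/2}g_1(x/R),\qquad\phi=g^2,\qquad\sigma=\rho_\gamma*\phi.
\end{equation*}

By Newton's theorem, the potential of a radial probability measure $\nu$ is
$\int\min\{|x|^{-1},|y|^{-1}\}\,d\nu(y)$. In particular, smearing lowers the
repulsion:
\begin{equation*}
  \sum_{i<j}\frac1{|x_i-x_j|}\geq
  D\Big(\sum_{i=1}^N\phi(\cdot-x_i)\Big)-ND(\phi).
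\end{equation*}
The mean of $\sum_i\phi(\cdot-x_i)$ with respect to $|\psi|^2$ is $\sigma$.
Since $D$ is a positive quadratic form, and hence convex, the expectation of
the right side is at least $D(\sigma)-CN/R$.

Next, let $W(x)=\min\{|x|^{-1},R^{-1}\}$, which is the potential of a unit
charge spread over the sphere of radius $R$. Then $W*\phi$ is the potential of
a radial probability measure supported in $\{|y|\leq2R\}$. With $\mu=1/(2R)$,
Newton's theorem gives
\begin{equation*}
  (W*\phi)(x)\geq\min\Big\{\frac1{|x|},\mu\Big\}
  \geq\frac1{|x|}-Y_\mu(x),\qquad Y_\mu(x)=\frac{e^{-\mu|x|}}{|x|}.
\end{equation*}
Together, the two estimates show that
\begin{equation}
\label{eq:red}
  \langle\psi,\Hrel\psi\rangle\geq\Tr\big[(T(p)-ZY_\mu)\gamma\big]
  -Z\int W\sigma+D(\sigma)-\frac{CN}{R}.
\end{equation}

\section{The singularity at the nucleus}
\label{sec:nuc}

We write $(\ ,\ )$ for the inner product of $L^2(\R^3)$ and $\hat f$ for the
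unitary Fourier transform. Operator inequalities are meant in the sense of
quadratic forms on $C_0^\infty(\R^3)$.

\begin{lemma}
\label{lem:key}
Let $0<\mu\leq L$. There is an operator $B\geq0$ on $L^2(\R^3)$ such that
\begin{equation*}
  Y_\mu\leq|p|\arctan\frac{|p|}{L}+B,\qquad
  \Tr B=\frac{L^{3/2}}{\sqrt{2\mu}}.
\end{equation*}
\end{lemma}

\begin{proof}
For $p,k\in\R^3$ write $u=|p-k|^2$ and $v=p^2k^2/L^2$. In momentum space,
$Y_\mu$ has the first of the following two kernels, and we define $B$ by the
second:
\begin{equation*}
  Y(p,k)=\frac1{2\pi^2}\,\frac1{u+\mu^2},\qquad
  B(p,k)=\frac1{2\pi^2}\,\frac1{u+v+\mu^2}.
\end{equation*}

Put $w(p)=L+p^2/L$ and $\xi(p)=(\sqrt{L^2-\mu^2},\sqrt2\,p)\in\R^4$. Then
\begin{equation*}
  u+v+\mu^2=w(p)w(k)-\xi(p)\cdot\xi(k).
\end{equation*}
Taking $k=p$ shows that $|\xi(p)|<w(p)$. We may therefore expand in a
geometric series:
\begin{equation*}
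  B(p,k)=\frac1{2\pi^2}\sum_{n=0}^\infty
  \frac{(\xi(p)\cdot\xi(k))^n}{(w(p)w(k))^{n+1}}=\sum_jb_j(p)b_j(k),
\end{equation*}
where the $b_j$ are the real functions
$(2\pi^2)^{-1/2}\xi_{i_1}\cdots\xi_{i_n}/w^{n+1}$. Thus $B$ is a sum of
positive operators of rank one, and
\begin{equation*}
  \Tr B=\sum_j\|b_j\|_2^2=\int B(p,p)\,dp
  =\frac2\pi\int_0^\infty\frac{r^2\,dr}{\mu^2+r^4/L^2}
  =\frac{L^{3/2}}{\sqrt{2\mu}}.
\end{equation*}

The difference of the two kernels decreases with $\mu$, so
\begin{equation*}
  0\leq Y(p,k)-B(p,k)\leq
  S(p,k):=\frac1{2\pi^2}\Big(\frac1u-\frac1{u+v}\Big).
\end{equation*}
Since $S$ is symmetric and
$2|\hat f(p)\hat f(k)|\leq|\hat f(p)|^2p^2/k^2+|\hat f(k)|^2k^2/p^2$, we get
\begin{equation}
\label{eq:schur}
  (f,(Y_\mu-B)f)\leq
  \int|\hat f(p)|^2\Big(\int S(p,k)\,\frac{p^2}{k^2}\,dk\Big)dp.
\end{equation}
For $a\geq1$ and $p\neq0$, polar coordinates give (see
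Appendix~\ref{app:int})
\begin{equation}
\label{eq:int}
  \frac{p^2}{2\pi^2}\int\frac{dk}{k^2\,(ak^2-2p\cdot k+p^2)}
  =|p|\arcsin\frac1{\sqrt a}.
\end{equation}
The expression in parentheses equals $u$ for $a=1$, and $u+v$ for
$a=1+p^2/L^2$. Hence the inner integral in \eqref{eq:schur} is
\begin{equation*}
  |p|\Big(\frac\pi2-\arcsin\frac1{\sqrt{1+p^2/L^2}}\Big)
  =|p|\arctan\frac{|p|}L.\qedhere
\end{equation*}
\end{proof}

The function $|p|\arctan(|p|/L)$ behaves like $p^2/L$ for small $p$, and like
$\frac\pi2|p|-L$ for large $p$. The sharp constant $\pi/2$ is what allows
$\delta=2/\pi$. We now take $L$ much larger than $Z$ and compute how much
kinetic energy is left.

\begin{prop}
\label{prop:kin}
Let $0<\eps<1$ and $0<\mu\leq Z$, and put
\begin{equation*}
  \kappa=(1-\eps)^3,\qquad\tau(p)=\frac\kappa2\min\{p^2,\eps^2Z^2\}.
\end{equation*}
Then, for all $\delta\in(0,2/\pi]$,
\begin{equation*}
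  \Tr\big[(T(p)-ZY_\mu)\gamma\big]\geq
  \Tr\big[\tau(p)\gamma\big]-CZ^{5/2}\eps^{-3/2}\mu^{-1/2}.
\end{equation*}
\end{prop}

\begin{proof}
Let $L=\pi^2Z/(2\eps)$, $s=|p|/(\pi Z)$ and $\theta=\arctan(|p|/L)$. From
$\sin\theta\geq2\theta/\pi$ and $\cos\theta\leq\pi/2-\theta$ we obtain
\begin{equation*}
  \eps s=\frac\pi2\tan\theta\geq\frac{\theta}{\pi/2-\theta},
  \qquad\text{that is,}\qquad
  \theta\leq\frac\pi2\,\frac{\eps s}{1+\eps s}.
\end{equation*}
By \eqref{eq:T}, it follows that
\begin{align*}
  T(p)-Z|p|\theta
  &\geq\frac{p^2}2\Big(\frac1{1+s}-\frac\eps{1+\eps s}\Big)\\
  &=\frac{(1-\eps)\,p^2}{2(1+s)(1+\eps s)}
  \geq\frac{1-\eps}2\Big(\frac{|p|}{1+s}\Big)^2\geq\tau(p).
\end{align*}
The last step holds because $|p|/(1+s)$ increases with $|p|$ and is at least
$(1-\eps)|p|$ when $|p|\leq\eps Z$. As $\mu\leq Z\leq L$, Lemma~\ref{lem:key}
now gives
\begin{equation*}
  T(p)-ZY_\mu\geq\tau(p)-ZB.
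\end{equation*}
We apply this in each variable of $\psi$. By \eqref{eq:pauli},
\begin{equation*}
  Z\Tr(B\gamma)\leq2Z\Tr B
  =\frac{\pi^3}2\,Z^{5/2}\eps^{-3/2}\mu^{-1/2}.\qedhere
\end{equation*}
\end{proof}

\section{Phase space and Thomas-Fermi theory}
\label{sec:TF}

From now on $N=\lambda Z$ with $Z$ large, and
\begin{equation*}
  R=Z^{-1/2},\qquad\eps=Z^{-1/30}.
\end{equation*}
Then $\mu=Z^{1/2}/2\leq Z$, and the error in Proposition~\ref{prop:kin} is
$CZ^{23/10}=C\eps Z^{7/3}$.

For $p,q\in\R^3$ let $g^{p,q}(x)=e^{ip\cdot x}g(x-q)$ and
$M(p,q)=(2\pi)^{-3}(g^{p,q},\gamma g^{p,q})$. By \eqref{eq:pauli}, we have
$0\leq M\leq2(2\pi)^{-3}$. Plancherel's theorem gives (see
Appendix~\ref{app:coh})
\begin{equation}
\label{eq:coh}
  \int M(p,q)\,dp=\sigma(q),\qquad
  \iint\tau(p)M(p,q)\,dp\,dq=\Tr\big[(\tau*|\hat g|^2)(p)\,\gamma\big].
\end{equation}
The function $|\hat g|^2$ is an even probability density with second moment
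$\|\nabla g\|_2^2=CR^{-2}$. Therefore
\begin{equation*}
  (\tau*|\hat g|^2)(p)\leq
  \frac\kappa2\min\big\{p^2+\|\nabla g\|_2^2,\ \eps^2Z^2\big\}
  \leq\tau(p)+CR^{-2}.
\end{equation*}
We combine this with \eqref{eq:red}, Proposition~\ref{prop:kin} and
\eqref{eq:coh}. Since $NR^{-1}$ and $NR^{-2}$ are at most $\lambda Z^2$, the
result is
\begin{equation}
\label{eq:phase}
  \langle\psi,\Hrel\psi\rangle\geq
  \iint\big(\tau(p)-ZW(q)\big)M(p,q)\,dp\,dq+D(\sigma)-C\eps Z^{7/3}.
\end{equation}

If $|p|>\eps Z$ and $Z$ is large, then
$\tau(p)=\frac\kappa2Z^{29/15}\geq Z^{3/2}\geq ZW(q)$ for all $q$. We may
therefore drop these momenta from the integral in \eqref{eq:phase}. The
remaining ones have the density
\begin{equation*}
  \rho(q)=\int_{|p|\leq\eps Z}M(p,q)\,dp.
\end{equation*}
This function is bounded and satisfies $0\leq\rho\leq\sigma$, so that
$\int\rho\leq N$ and $D(\rho)\leq D(\sigma)$. By the bathtub principle, among
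functions of $p$ with values in $[0,2(2\pi)^{-3}]$ and integral $\rho(q)$, the
second moment is least for the one that fills the ball of radius
$(3\pi^2\rho(q))^{1/3}$. Hence
\begin{equation*}
  \int_{|p|\leq\eps Z}\tau(p)M(p,q)\,dp
  =\kappa\int_{|p|\leq\eps Z}\frac{p^2}2\,M(p,q)\,dp
  \geq\kappa\,\frac3{10}(3\pi^2)^{2/3}\rho(q)^{5/3}.
\end{equation*}
Using also $W(q)\leq|q|^{-1}$, and setting
$\rho_\kappa(x)=\kappa^3\rho(\kappa x)$, we conclude from \eqref{eq:phase}
that
\begin{align*}
  \langle\psi,\Hrel\psi\rangle+C\eps Z^{7/3}
  &\geq\kappa\,\frac3{10}(3\pi^2)^{2/3}\int\rho(q)^{5/3}\,dq
  -Z\int\frac{\rho(q)}{|q|}\,dq+D(\rho)\\
  &=\kappa^{-1}\ETF(\rho_\kappa)
  \geq-\kappa^{-1}\CTF(\lambda)Z^{7/3}.
\end{align*}
The last inequality is \eqref{eq:TF}, since
$\int\rho_\kappa=\int\rho\leq\lambda Z$. Finally, $\kappa^{-1}\leq1+C\eps$,
and none of the constants depends on $\psi$ or $\delta$. This proves
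\eqref{eq:lower}, and with it Theorem~\ref{thm:main}.\qed

\appendix

\section{An integral in momentum space}
\label{app:int}

To verify \eqref{eq:int}, write $r=|k|$ and $p\cdot k=|p|rt$, so that
$dk/k^2$ becomes $2\pi\,dr\,dt$. The resulting integrand is invariant under
$(r,t)\mapsto(-r,-t)$, so we may integrate over all $r\in\R$ and divide by
two. Completing the square in $r$, we find that the left side of
\eqref{eq:int} equals
\begin{equation*}
  \frac{p^2}{2\pi}\int_{-1}^1\int_{-\infty}^\infty
  \frac{dr\,dt}{ar^2-2|p|tr+p^2}
  =\frac{|p|}2\int_{-1}^1\frac{dt}{\sqrt{a-t^2}}
  =|p|\arcsin\frac1{\sqrt a}.
\end{equation*}

\section{The formulae for coherent states}
\label{app:coh}

For $f\in L^2(\R^3)$, computing the inner product in position space and in
momentum space gives
\begin{equation*}
  |(g^{p,q},f)|=\Big|\int e^{-ip\cdot x}g(x-q)f(x)\,dx\Big|
  =\Big|\int e^{ik\cdot q}\,\overline{\hat g(k-p)}\,\hat f(k)\,dk\Big|.
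\end{equation*}
We apply Plancherel's theorem in $p$ to the first integral, and in $q$ to the
second. As $g$ and $\hat g$ are even,
\begin{equation*}
  \int|(g^{p,q},f)|^2\frac{dp}{(2\pi)^3}=(|f|^2*\phi)(q),\qquad
  \int|(g^{p,q},f)|^2\frac{dq}{(2\pi)^3}=(|\hat f|^2*|\hat g|^2)(p).
\end{equation*}
Integrate the second identity against $\tau(p)$. Summing both identities over
the eigenfunctions $f$ of $\gamma$, weighted by their eigenvalues, then yields
\eqref{eq:coh}.

\end{document}
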